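\documentclass[12pt,twoside]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wK}{\widehat K}
\newcommand{\dl}{\operatorname{Li_2}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Zeroes of the hyperbolic GAF in arbitrary sets]{Fluctuations of the zeroes of the hyperbolic Gaussian analytic function in arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
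\begin{abstract}
Buckley computed the variance of the number of zeroes of the hyperbolic Gaussian analytic function in a large disc, and found a transition at intensity $L=1/2$. We replace the disc by an arbitrary Borel set. We determine the order of the variance and the limit law of the count for every $L$. For $L\le1/2$, and slightly beyond, we prove that large discs are the unique maximisers of the variance among sets of given hyperbolic area.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $L>0$, write $b_n=\binom{L+n-1}{n}$, and let $(a_n)$ be independent standard complex Gaussians. The hyperbolic Gaussian analytic function (GAF) of intensity $L$ is
\[
f_L(z)=\sum_{n=0}^\infty a_n\sqrt{b_n}\,z^n,\qquad z\in\D.
\]
Its covariance kernel is $K_L(z,w)=(1-z\overline w)^{-L}$. For each automorphism $\phi$ of $\D$ the function $(\phi')^{L/2}f_L\circ\phi$ has the same law as $f_L$, so the zeroes form an invariant point process; our reference for such facts is \cite{HKPV}. We measure area with
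\[
d\nu(z)=\frac{dm(z)}{\pi(1-|z|^2)^2},\qquad |A|=\nu(A).
\]
If $n_L(A)$ is the number of zeroes in a Borel set $A$, then $\E[n_L(A)]=L|A|$. We abbreviate $V_L(A)=\V[n_L(A)]$.

The disc $D(0,r)$ has area $a=r^2/(1-r^2)$. In these terms the main theorem of Buckley \cite[Theorem 1]{Bu} says that, for a disc $B$ of area $a\to\infty$,
\begin{equation}\label{buckley}
V_L(B)\sim
\begin{cases}
\displaystyle\frac{L^2a}{\pi}\int_0^\infty\frac1{(1+x^2)^L-1}\frac{x^2}{1+x^2}\,dx,& L>1/2,\\[3mm]
\displaystyle\frac{a\log a}{4\pi},& L=1/2,\\[3mm]
\displaystyle\frac{L^2\,\Gamma(1-2L)}{\Gamma(1-L)^2}\,a^{2-2L},& L<1/2.
\end{cases}
\end{equation}
Buckley and Nishry \cite{BN} then proved that $n_L(B)$ is asymptotically normal if $L\ge1/2$, and identified a non-normal limit if $L<1/2$. Massaneda and Pridhnani \cite{MP} studied the variance in higher dimensions. For $L=1$ the zeroes are determinantal by Peres and Vir\'ag \cite{PV}. In that case a central limit theorem holds whenever the variance diverges \cite[Theorem 4.6.1]{HKPV}, and Bj\"orklund and Byl\'ehn \cite{BB} have computed the spectral measure of the process. For the flat GAF, Nazarov and Sodin \cite{NS1,NS2} computed the variance of general linear statistics and proved a central limit theorem for dilates of a bounded measurable set.

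The arguments of \cite{Bu,BN} integrate over the boundary of the disc. Here we assume nothing about the set except that its area is finite. Let $d$ be the hyperbolic distance of curvature $-1$, and put
\[
J(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\overline w|^2}=\frac1{\cosh^2(d(z,w)/2)}.
\]
The relevant features of $A$ turn out to be its energy and its potential,
\[
\En_L(A)=\int_A\int_AJ(z,w)^L\,d\nu(z)\,d\nu(w),\qquad U_A(z)=\int_AJ(z,w)^L\,d\nu(w).
\]

\begin{thm}\label{order}
The following hold for all Borel sets $A$ of finite area, with constants depending only on $L$.

(a) For every $L>0$ we have $V_L(A)\simeq|A|+\En_L(A)$.

(b) If $L>1/2$ then $V_L(A)\simeq|A|$.

(c) If $L\le1/2$ then
\[
V_L(A)=L^2(1-L)^2\En_L(A)+O\Big(|A|+|A|^{\frac L{1+L}}\En_L(A)^{\frac1{1+L}}\Big).
\]
In particular $V_L(A)\sim L^2(1-L)^2\En_L(A)$ whenever $V_L(A)/|A|\to\infty$.
\end{thm}

For cones the transition is a change from length to Riesz energy. We write $\sigma$ for normalised length on the unit circle $\T$.

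\begin{cor}\label{cones}
Let $E\subset\T$ be a Borel set with $\sigma(E)>0$, and let $A_r=\{t\zeta:0<t<r,\ \zeta\in E\}$. As $r\to1^-$, we have $V_L(A_r)\sim\sigma(E)V_L(D(0,r))$ if $L\ge1/2$, and
\[
V_L(A_r)\sim\frac{L^2}{(2(1-r))^{2-2L}}\int_E\int_E\frac{d\sigma(\zeta)\,d\sigma(\xi)}{|\zeta-\xi|^{2L}}\qquad\text{if }L<1/2.
\]
\end{cor}

Our second result shows that, in a range that includes the critical intensity, \eqref{buckley} describes the largest variance that any set can have. The inequality has no error term.

\begin{thm}\label{extremal}
There are absolute constants $L_*>1/2$ and $a_*$ with the following property. If $0<L\le L_*$, if $A$ is a Borel set with $a_*\le|A|<\infty$, and if $B$ is a disc with $|B|=|A|$, then
\[
V_L(A)\le V_L(B).
\]
Equality holds only if $A$ coincides with a disc up to a null set.
\end{thm}

\begin{rems}
1. Neither restriction can be dropped. The conclusion fails for small discs at every $L$, and for large discs when $L\ge2/3$; see the end of Section~\ref{sec:extremal}. We have not determined the best value of $L_*$.

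2. For $L\le1/2$ every order of growth between $|A|$ and $V_L(B)$ occurs; examples are given in the same place.
\end{rems}

Finally we describe the limit laws. Let
\[
\wK(z,w)=\frac{K_L(z,w)}{\sqrt{K_L(z,z)K_L(w,w)}},\qquad\text{so that }|\wK|^2=J^L.
\]
The integral operator $T_A$ with kernel $\wK$ on $L^2(A,\nu)$ is positive. Its eigenvalues $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ satisfy $\sum_j\lambda_j(A)^2=\En_L(A)$.

\begin{thm}\label{limits}
Fix $L>0$, let $(A_m)$ be any sequence of Borel sets whose areas are finite and tend to infinity, and put
\[
\xi_m=\frac{n_L(A_m)-L|A_m|}{\sqrt{V_L(A_m)}}.
\]

(a) If $L\ge1/2$ then $\xi_m$ converges in law to a standard normal variable $N$.

(b) If $L<1/2$ then $\xi_m$ converges in law if and only if the limit
\[
\mu_j=\lim_{m\to\infty}\frac{L(1-L)\lambda_j(A_m)}{\sqrt{V_L(A_m)}}
\]
exists for every $j$. In that case $\sum_j\mu_j^2\le1$, and the limit law is that of
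\[
\Big(1-\sum_j\mu_j^2\Big)^{1/2}N-\sum_j\mu_j(\mathbf e_j-1),
\]
where the $\mathbf e_j$ are independent exponential variables of mean $1$, independent of $N$.

(c) If $L<1/2$ then $\xi_m$ is asymptotically normal if and only if
\[
\sup_{z\in\D}U_{A_m}(z)=o\big(\sqrt{V_L(A_m)}\big).
\]
\end{thm}

For discs of area $a\to\infty$ and $L<1/2$ one has $\lambda_{j+1}\sim b_ja^{1-L}/(1-L)$, and we recover the limit law found in \cite{BN}.

Section~\ref{sec:key} contains two lemmas on the correlation functions of the zeroes. The second of these is the main ingredient in Theorem~\ref{limits}. Theorem~\ref{order} and its corollary are proved in Section~\ref{sec:order}, Theorem~\ref{extremal} in Section~\ref{sec:extremal}, and Theorem~\ref{limits} in Section~\ref{sec:limits}.

By $X\lesssim Y$ or $X=O(Y)$ we mean $|X|\le CY$, and $X\simeq Y$ stands for the two-sided bound. Constants may depend on $L$ and on the order $k$ of a correlation function, except in the proof of Theorem~\ref{extremal}, where they are absolute. They never depend on $A$. We set $\alpha=\min(L,1)$, and record that
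\begin{equation}\label{Jfacts}
e^{-d}\le J\le4e^{-d},\qquad\Big|\frac{\partial\log J}{\partial d}\Big|\le1,\qquad|\{w:J(z,w)>\tau\}|=\frac1\tau-1\quad(0<\tau\le1).
\end{equation}

\section{The key lemmas}\label{sec:key}
Given distinct points $z_1,\dots,z_k$ and $S\subset\{1,\dots,k\}$, let $\rho_S$ be the correlation function of the zeroes, with respect to $\nu$, evaluated at $(z_i)_{i\in S}$. The truncated correlation function is
\begin{equation}\label{ursell}
\rho_k^T=\sum_{\mathcal P}(-1)^{\#\mathcal P-1}(\#\mathcal P-1)!\prod_{S\in\mathcal P}\rho_S,
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$.

Let $\Delta=(1-|z|^2)^2\partial\overline\partial$ be the hyperbolic Laplacian. We start from the dilogarithm formula \cite[Section 2]{Bu}, \cite{NS1,SZ}: for real $h\in C_c^\infty(\D)$, the sum $n_L(h)$ of $h$ over the zeroes satisfies
\begin{equation}\label{dilog}
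\V[n_L(h)]=\iint\Delta h(z)\,\Delta h(w)\,\dl\big(J(z,w)^L\big)\,d\nu(z)\,d\nu(w),\qquad\dl(x)=\sum_{n\ge1}\frac{x^n}{n^2}.
\end{equation}

\begin{lemma}\label{pair}
We have $\rho_2^T=Lq_L$ where, writing $J=e^{-\ell}$,
\begin{align}
q_L&=L\sum_{s\in\{L,2L,\dots\}}J^s\big((s-1)^2-2s^2J+(s+1)^2J^2\big)\label{qseries}\\
&=e^{-\ell}\frac{d^2}{d\ell^2}\left(\frac{e^\ell-2+e^{-\ell}}{\ell}\cdot\frac{L\ell}{e^{L\ell}-1}\right).\label{qclosed}
\end{align}
Moreover
\begin{equation}\label{qasym}
q_L=L(1-L)^2J^L+O(J^{L+\alpha}),
\end{equation}
and for real $h\in L^1(\nu)\cap L^2(\nu)$
\begin{equation}\label{varform}
\V[n_L(h)]=L\int h^2\,d\nu+L\iint q_L(z,w)h(z)h(w)\,d\nu(z)\,d\nu(w).
\end{equation}
\end{lemma}

\begin{proof}
On functions of $u=1/J-1$ the Laplacian acts, in either variable, as $\partial_u\,u(1+u)\,\partial_u$. Hence
\begin{equation}\label{lapJ}
\Delta J^s=s(s-1)J^s-s^2J^{s+1},
\end{equation}
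and $\Delta^2J^s=s^2J^s\big((s-1)^2-2s^2J+(s+1)^2J^2\big)$. Polarising \eqref{dilog} and using test functions with disjoint supports, we get $\rho_2^T=\Delta^2\dl(J^L)$ off the diagonal. This is \eqref{qseries}. Expanding $(e^{L\ell}-1)^{-1}$ in a geometric series shows that \eqref{qclosed} agrees with it.

The expression \eqref{qclosed} is smooth in $(L,\ell)\in\mathbb R^2$. This gives \eqref{qasym} for $\ell\le1$, while \eqref{qseries} gives it for $\ell\ge1$. In particular $\rho_2^T$ is bounded, and \eqref{varform} is the usual formula for the variance of a linear statistic of a simple point process.
\end{proof}

To estimate $\rho_k^T$ we assign to a closed walk $(x_1,\dots,x_n)$ in $\D$ the weight
\[
\prod_{i=1}^nJ(x_i,x_{i+1})^{L/2},\qquad x_{n+1}=x_1.
\]
Let $W(z)$ be the largest weight of a walk that lists each of $z_1,\dots,z_k$ exactly once. If an automorphism sends $x,y,y'$ to $0,v,v'$, then the invariance of $J$ gives
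\begin{equation}\label{eta}
\eta(x;y,y'):=\left(\frac{J(x,y)J(x,y')}{J(y,y')}\right)^{1/2}=|1-v\overline{v'}|\le2.
\end{equation}
We put $\eta(z)=\max\eta(z_i;z_j,z_l)$, the maximum being over $i$ and $j,l\ne i$. We allow $j=l$, so $J(z_i,z_j)\le\eta(z)$ for $i\neq j$.

Deleting from a walk an entry $x$ with neighbours $y,y'$ divides the weight by $\eta(x;y,y')^L$. Deleting entries one at a time, we obtain the following facts.
\begin{itemize}
\item[(W1)] A walk of length $n$ whose set of entries is $\{z_1,\dots,z_k\}$ has weight at most $2^{Ln}W(z)$. If $n>k$ and cyclically consecutive entries are distinct, its weight is at most $2^{Ln}\eta(z)^LW(z)$.
\item[(W2)] If $z'$ is obtained from $z$ by omitting a point, then $W(z)\le2^LW(z')$. In particular $W(z)\lesssim J(z_i,z_j)^L$ for all $i,j$.
\end{itemize}

\begin{lemma}\label{key}
For each $k\ge2$ we have $|\rho_k^T(z)|\lesssim W(z)$. More precisely,
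\begin{equation}\label{keyasym}
\rho_k^T(z)=\big(L(L-1)\big)^k\sum_\gamma\prod_{i=1}^k\wK(z_i,z_{\gamma(i)})+O\big(\eta(z)^\alpha W(z)\big),
\end{equation}
where $\gamma$ runs over the $(k-1)!$ cyclic permutations of $\{1,\dots,k\}$.
\end{lemma}

The division into clusters below follows Nazarov and Sodin \cite{NS2}. Divided differences and sums over $2$-edge-connected graphs were used to bound cumulant densities by Gass \cite{Ga} and by Ancona, Gass, Letendre and Stecconi \cite{AGLS}. In our setting a phase symmetry forces the graphs to be Eulerian, and so they can be shortened to cycles.

\begin{proof}
\emph{Step 1: the Kac--Rice formula.} Suppose that $\{1,\dots,k\}$ is partitioned into clusters $I$, each with a base point $x_I\in\{z_i:i\in I\}$, and that $d(z_i,x_I)\le R$ for $i\in I$. In Steps 1 and 2 constants may also depend on $R$. Put
\[
\phi_I(w)=\frac{w+x_I}{1+\overline{x_I}w},\qquad g_I=(\phi_I')^{L/2}f_L\circ\phi_I,\qquad w_i=\phi_I^{-1}(z_i)\quad(i\in I),
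\]
and $\epsilon_{II'}=J(x_I,x_{I'})^{L/2}$. Each $g_I$ has the law of $f_L$.

Fix $S\subset\{1,\dots,k\}$. If $S\cap I=\{i_1<\dots<i_p\}$, consider the divided differences
\[
X_{i_j}=g_I[w_{i_1},\dots,w_{i_j}],\qquad Y_{i_j}=g_I[w_{i_1},\dots,w_{i_p},w_{i_j}].
\]
By Newton's formula, the linear map from $(X_i)_{i\in S\cap I}$ to $(g_I(w_i))_{i\in S\cap I}$ is triangular, and its determinant is the Vandermonde product. When these values vanish,
\[
g_I'(w_i)=Y_i\prod_{j\in S\cap I,\ j\ne i}(w_i-w_j).
\]
The Kac--Rice formula \cite[Section 3.4]{HKPV} expresses the correlation function with respect to Lebesgue measure as the density of $(f_L(z_i))$ at $0$, multiplied by the conditional expectation of $\prod|f_L'(z_i)|^2$ given that these values vanish. In the new variables it reads
\begin{equation}\label{KR}
\rho_S=c_S\,\frac{\per(\mathsf C-\mathsf B\mathsf A^{-1}\mathsf B')}{\det\mathsf A},\qquad
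c_S=\prod_{i\in S}(1-|w_i|^2)^2\prod_I\prod_{\substack{i,j\in S\cap I\\i<j}}|w_i-w_j|^2.
\end{equation}
Here $\mathsf A,\mathsf B,\mathsf B',\mathsf C$ have entries $\E[X_i\overline{X_j}]$, $\E[Y_i\overline{X_j}]$, $\E[X_i\overline{Y_j}]$, $\E[Y_i\overline{Y_j}]$ respectively, for $i,j\in S$.

The divided differences are Cauchy integrals of $g_I$ over the circle $|w|=(1+\tanh(R/2))/2$, with bounded kernels. Also
\[
\big|\E[g_I(w)\overline{g_{I'}(w')}]\big|=\left(\frac{J(\phi_I(w),\phi_{I'}(w'))}{(1-|w|^2)(1-|w'|^2)}\right)^{L/2}.
\]
By \eqref{Jfacts}, the entries of all four matrices with $i\in I$, $j\in I'$ are therefore $O(\epsilon_{II'})$.

Next, $X_{i_j}$ is the $(j-1)$th Taylor coefficient of $g_I$ plus a combination of later coefficients. So the diagonal block of $\mathsf A$ belonging to $I$ has determinant at least $b_0\cdots b_{p-1}$, and its inverse is bounded.

\emph{Step 2: an expansion in graphs.} For each ordered pair of distinct clusters introduce a complex variable $t_{II'}$. In all four matrices multiply the entries with $i\in I$, $j\in I'$ by $t_{II'}$. Then \eqref{KR} and \eqref{ursell} define a function $F(t)$ with $F(1,\dots,1)=\rho_k^T(z)$. By Step 1 there is $\delta=\delta(R)\in(0,1]$ such that $F$ is holomorphic and $O(1)$ on the polydisc $|t_{II'}|<\delta/\epsilon_{II'}$. Its Taylor coefficients therefore satisfy
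\begin{equation}\label{cauchy}
|F_n|\lesssim\prod_{I\ne I'}(\epsilon_{II'}/\delta)^{n_{II'}}.
\end{equation}
Regard $n$ as a directed multigraph on the clusters, with $|n|$ edges. We claim that $F_n=0$ unless $n$ is connected and every vertex has equal in-degree and out-degree.

Indeed, the substitution $t_{II'}\mapsto\omega_It_{II'}\overline{\omega_{I'}}$, with $|\omega_I|=1$, conjugates all four matrices by the same diagonal matrix. It leaves \eqref{KR} unchanged, which gives the condition on the degrees. If the clusters are split into two non-empty groups, and the variables joining the groups are set to zero, then each $\rho_S$ factorises over the groups and \eqref{ursell} vanishes. This gives connectedness.

Assume now that
\begin{equation}\label{separated}
\epsilon_{II'}\le\delta(R)/2\qquad\text{for all }I\ne I'.
\end{equation}
If there is just one cluster, then $F=O(1)$ and $W(z)\gtrsim1$. Suppose there are $P\ge2$ clusters and $F_n\ne0$. Then $n$ is an edge-disjoint union of simple directed cycles, and at most $P-1$ of these already form a connected graph $n'$ on all the clusters. If $|n'|=P$ and $n'\ne n$, we add one more of the cycles to $n'$. Thus $|n'|\le k^2$, and $|n'|>P$ unless $n$ is a single cycle through all the clusters. By \eqref{cauchy} and \eqref{separated},
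\begin{equation}\label{Fn}
|F_n|\lesssim2^{-|n|}\prod_{I\ne I'}\epsilon_{II'}^{\,n'_{II'}}.
\end{equation}
The product is the weight of an Euler circuit of $n'$, which is a closed walk through the base points. By (W1) it is $O(W((x_I)_I))$. Replacing each $x_I$ in an optimal walk by the list of points in its cluster, and using \eqref{Jfacts}, we see that $W((x_I)_I)\lesssim W(z)$. Summing over $n$ gives $|\rho_k^T(z)|\lesssim W(z)$.

\emph{Step 3: the choice of clusters.} Begin with singletons and $R=0$. If \eqref{separated} fails for some pair, merge these two clusters and keep one of the two base points. The distance between the base points was bounded in terms of $R$, so the new clusters satisfy the hypothesis of Step 1 with a new value of $R$ that depends only on the old one. After at most $k-1$ mergers \eqref{separated} holds, with one of $k$ possible values of $R$. This proves the first assertion.

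\emph{Step 4: the main term.} By the first assertion, in proving \eqref{keyasym} we may assume that $\eta(z)$ is small. Then \eqref{separated} holds with singleton clusters and $R=0$. By \eqref{Fn} and the second part of (W1), the graphs other than the cycles $\gamma$ contribute $O(\eta(z)^LW(z))$ in total. It remains to find the coefficient $F_\gamma$ of $\prod_it_{i\gamma(i)}$. This monomial occurs only in the one-block term of \eqref{ursell}.

Now $X_i=g_i(0)$ and $Y_i=g_i'(0)$ are independent with variances $1$ and $L$, and $c_S=1$. Let $\Sigma_{ij}$ be the $2\times2$ cross-covariance matrix of $(X_i,Y_i)$ and $(X_j,Y_j)$, and let $\mathsf s=\diag(s_1,\dots,s_k)$. By MacMahon's master theorem, the permanent of a matrix $\mathsf M$ is the coefficient of $s_1\cdots s_k$ in $\det(1-\mathsf s\mathsf M)^{-1}$. Taking a Schur complement, we see that \eqref{KR} is the coefficient of $s_1\cdots s_k$ in
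\[
\det\begin{pmatrix}\mathsf A&\mathsf B'\\-\mathsf s\mathsf B&1-\mathsf s\mathsf C\end{pmatrix}^{-1}
=\prod_i\frac1{1-Ls_i}\,\exp\Big(\sum_{p\ge1}\frac{\tr\mathsf H^p}p\Big).
\]
Here $\mathsf H$ has $2\times2$ blocks $\mathsf H_{ii}=0$ and $\mathsf H_{ij}=t_{ij}\diag\big(-1,s_i/(1-Ls_i)\big)\Sigma_{ij}$. Hence, with $\mathsf D=\diag(-L,1)$,
\[
F_\gamma=\tr\big(\mathsf D\Sigma_{1\gamma(1)}\,\mathsf D\Sigma_{\gamma(1)\gamma^2(1)}\cdots\mathsf D\Sigma_{\gamma^{k-1}(1)\,1}\big).
\]
Put $v_{ij}=\phi_i^{-1}(z_j)$ and $\omega_{ij}=(1-\overline{z_i}z_j)/(1-z_i\overline{z_j})$. Direct substitution gives
\[
\E[g_i(w)\overline{g_j(w')}]=\wK(z_i,z_j)\Big((1-\overline{v_{ij}}w)(1-v_{ji}\overline{w'})-\omega_{ij}J(z_i,z_j)w\overline{w'}\Big)^{-L}.
\]
Since $J(z_i,z_j)\le\eta(z)$, it follows that
\[
\Sigma_{ij}=\wK(z_i,z_j)\left[\begin{pmatrix}1\\L\overline{v_{ij}}\end{pmatrix}\begin{pmatrix}1&Lv_{ji}\end{pmatrix}+O(\eta(z))\right].
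\]
Therefore
\[
F_\gamma=\prod_i\wK(z_i,z_{\gamma(i)})\left[\prod_i\big(L^2v_{i\gamma^{-1}(i)}\overline{v_{i\gamma(i)}}-L\big)+O(\eta(z))\right].
\]
By \eqref{eta}, $v_{ij}\overline{v_{il}}=1+O(\eta(z))$, and \eqref{keyasym} follows.
\end{proof}

\section{Proof of Theorem \ref{order} and Corollary \ref{cones}}\label{sec:order}
We first prove the lower bound. It uses Berezin's product formula \cite{Be}, whose short derivation we include.

\begin{prop}\label{lower}
For every $L>0$ we have $V_L(A)\gtrsim|A|$.
\end{prop}

\begin{proof}
For $s>1$ let $\mathcal B_s$ be the operator on $L^2(\nu)$ with kernel $(s-1)J^s$. By \eqref{Jfacts} this kernel has integral $1$ in each variable, and it concentrates on the diagonal as $s\to\infty$. So $\mathcal B_s$ is a contraction, and it tends strongly to the identity. By \eqref{lapJ},
\[
\mathcal B_s=\Big(1-\frac{\Delta}{s(s-1)}\Big)^{-1}\mathcal B_{s+1}.
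\]
Iterating, we get $\mathcal B_s=p_s(-\Delta)$, where for $x\ge0$
\[
p_s(x)=\prod_{j\ge0}\Big(1+\frac x{(s+j)(s+j-1)}\Big)^{-1}\ge e^{-x/(s-1)}.
\]

Every kernel $J^s$ with $s>0$ is positive definite, being the squared modulus of a covariance. We may therefore discard the terms of the dilogarithm in \eqref{dilog} that have $nL<2$. For real $h\in C_c^\infty(\D)$ this gives
\[
\V[n_L(h)]\ge\langle\Phi(-\Delta)h,h\rangle,\qquad\Phi(x)=x^2\sum_{nL\ge2}\frac{e^{-x/(nL-1)}}{n^2(nL-1)}.
\]
Keeping only $N\le n<2N$, where $N=\lceil(x+2)/L\rceil$, we see that $\Phi(x)\gtrsim1$ for $x\ge1/4$. The spectrum of $-\Delta$ is $[1/4,\infty)$, so $\V[n_L(h)]\gtrsim\int h^2\,d\nu$. Since \eqref{varform} is continuous on $L^1\cap L^2$, the bound extends to $h=\one_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Splitting the integral at $J=\tau$ and using \eqref{Jfacts}, we have
\[
\En_{L+\alpha}(A)\le\tau^\alpha\En_L(A)+|A|/\tau\qquad(\tau>0).
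\]
Take $\tau=(|A|/\En_L(A))^{1/(1+\alpha)}$. Then \eqref{qasym} and \eqref{varform} give, for every $L>0$,
\begin{equation}\label{twoterm}
V_L(A)=L^2(1-L)^2\En_L(A)+O\Big(|A|+|A|^{\frac\alpha{1+\alpha}}\En_L(A)^{\frac1{1+\alpha}}\Big).
\end{equation}
This proves (c) and the upper bound in (a). If $L\ne1$, then \eqref{twoterm} and Young's inequality also give $\En_L(A)\lesssim V_L(A)+|A|$. Together with Proposition~\ref{lower}, this proves (a) for $L\neq1$.

To prove (b), and (a) for $L=1$, it now suffices to show that $\En_L(A)\lesssim|A|$ for $L>1/2$. In the upper half-plane model,
\begin{equation}\label{halfplane}
J(z,w)=\frac{4\im z\im w}{|z-\overline w|^2},\qquad d\nu(z)=\frac{dm(z)}{4\pi(\im z)^2}.
\end{equation}
By translation and scaling, $\int J(z,w)^L\sqrt{\im w}\,d\nu(w)=C\sqrt{\im z}$, where
\[
C\simeq\int_0^\infty y^{L-3/2}(1+y)^{1-2L}\,dy<\infty.
\]
By Schur's test the kernel $J^L$ is bounded on $L^2(\nu)$, as required.
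\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
Write $D_r=D(0,r)$ and
\[
P_r=\int_{D_r}(1-|z|^2)^L\,d\nu(z)=\int_0^{r^2}(1-x)^{L-2}\,dx.
\]
If $L<1/2$ then $P_r\sim(2(1-r))^{L-1}/(1-L)$, and the radial part of the measure $(1-|z|^2)^L\,d\nu/P_r$ on $D_r$ concentrates at $1$. Since $|1-t\zeta|\ge|1-\zeta|/2$ for $0\le t\le1$ and $\zeta\in\T$, dominated convergence gives
\[
\frac{\En_L(A_r)}{P_r^2}\to\int_E\int_E\frac{d\sigma(\zeta)\,d\sigma(\xi)}{|\zeta-\xi|^{2L}}.
\]
Now apply Theorem~\ref{order}(c).

Let $L\ge1/2$. Let $M_r$ be the sum of a point mass $L|D_r|$ at $1$ and the image of the measure $Lq_L\,d\nu\,d\nu$ on $D_r\times D_r$ under $(z,w)\mapsto z\overline w/|zw|$. By \eqref{varform} and rotation invariance,
\[
V_L(A_r)=\int_\T\sigma(E\cap\zeta E)\,dM_r(\zeta),\qquad M_r(\T)=V_L(D_r).
\]
Since $|q_L|\lesssim J^L$, Theorem~\ref{order}(a) shows that $M_r$ has total variation $O(V_L(D_r))$. Outside a fixed neighbourhood of $1$ its total variation is $O(P_r^2)$, which is $o(V_L(D_r))$ by \eqref{buckley}. The result follows because $\sigma(E\cap\zeta E)$ is continuous in $\zeta$.
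\end{proof}

\section{Proof of Theorem \ref{extremal}}\label{sec:extremal}
In this section kernels are functions of the hyperbolic distance, so that $J(t)=\cosh^{-2}(t/2)$. We write
\[
(\varphi*h)(z)=\int\varphi(d(z,w))h(w)\,d\nu(w),\qquad Q_\varphi(A)=\langle\one_A,\varphi*\one_A\rangle,
\]
and we denote the composition of two kernels by $\beta*\psi$. Let $h^*$ be the radially decreasing rearrangement of $h\ge0$ with respect to $\nu$, and let $B$ be the disc centred at $0$ with $|B|=|A|$.

We use the Riesz rearrangement inequality in the hyperbolic plane \cite{Bae,BS}: if $\varphi\ge0$ is bounded and non-increasing, and $g,h\ge0$ are integrable, then
\begin{equation}\label{riesz}
\langle g,\varphi*h\rangle\le\langle g^*,\varphi*h^*\rangle.
\end{equation}
If $\varphi$ is strictly decreasing, then $Q_\varphi(A)=Q_\varphi(B)$ only when $A$ is a disc up to a null set.

By \eqref{varform} we must maximise $Q_{q_L}$. The difficulty is that $q_L$ is not decreasing: it is negative near $0$ and positive at large distances. Frank and Lieb \cite{FL} treated a Euclidean problem of this kind, for large mass, by means of quantitative rearrangement inequalities. We instead absorb the repulsive part using convexity.

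\begin{lemma}\label{absorb}
Let $\beta,\psi\ge0$ be bounded non-increasing kernels, with $\beta$ compactly supported and $\psi$ tending to $0$ at infinity. If the radial function $H=(\psi-2\beta)*\one_B$ is non-increasing, then
\[
Q_{\beta*\psi-\beta*\beta}(A)\le Q_{\beta*\psi-\beta*\beta}(B).
\]
\end{lemma}

\begin{proof}
Put $g=\beta*\one_A$ and $g_0=\beta*\one_B$. By \eqref{riesz} and the inequality $\|g^*-g_0\|_2^2\ge0$,
\begin{align*}
Q_{\beta*\psi-\beta*\beta}(A)=\langle g,\psi*\one_A\rangle-\|g\|_2^2
&\le\langle g^*,\psi*\one_B\rangle-\|g^*\|_2^2\\
&\le\langle g^*,H\rangle+\|g_0\|_2^2.
\end{align*}
If $D$ is a centred disc, then \eqref{riesz} also gives
\[
\int_Dg^*\,d\nu=\sup_{|G|=|D|}\langle\one_G,\beta*\one_A\rangle\le\int_Dg_0\,d\nu.
\]
The function $H$ decreases to $0$, so it is a positive superposition of indicators of centred discs. Hence $\langle g^*,H\rangle\le\langle g_0,H\rangle$. Finally, $\langle g_0,H\rangle+\|g_0\|_2^2=Q_{\beta*\psi-\beta*\beta}(B)$.
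\end{proof}

\begin{lemma}\label{slope}
There are absolute constants $t_0,c_1,C_1>0$ such that, whenever $1/2\le L_*\le3/5$ and $0<L\le L_*$,
\[
|q_L'(t)|\le C_1\quad(0\le t\le t_0),\qquad q_L'(t)\le-c_1J(t)^{L_*}\quad(t\ge t_0).
\]
\end{lemma}

\begin{proof}
We have $d\ell/dt=\tanh(t/2)$. For any $t_0$, the first bound follows from the joint smoothness of \eqref{qclosed}. For the second, \eqref{qseries} gives
\[
-\frac{dq_L}{d\ell}=L\sum_{s\in\{L,2L,\dots\}}J^s\big(s(s-1)^2-2s^2(s+1)J+(s+1)^2(s+2)J^2\big).
\]
Suppose that $J\le1/25$. For $s\le3/5$ the bracket is at least $2s/25$. With $N=\lfloor L_*/L\rfloor\ge1$, these terms therefore contribute at least
\[
\frac{L^2N(N+1)}{25}J^{L_*}\ge\frac{J^{L_*}}{200}.
\]
The terms with $s>3/5$ contribute at least
\[
-2J^{8/5}L\sum_{s>3/5}s^2(s+1)e^{3/5-s}\ge-CJ^{8/5},
\]
because the Riemann sums are bounded uniformly in $L$. It remains to take $t_0$ large.
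\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Let $B_R$ be the centred disc of hyperbolic radius $R$, and regard $\varphi*\one_{B_R}$ as a function of the distance $t$ from $0$. Moving the point along the positive real axis is equivalent to translating the disc in the opposite direction. Under this translation the boundary point with argument $\theta$ has normal velocity $-\cos\theta$. Since $\nu$ is $1/(4\pi)$ times the Riemannian area,
\begin{equation}\label{deriv}
-(\varphi*\one_{B_R})'(t)=\frac{\sinh R}{2\pi}\int_0^\pi\varphi(d_\theta)\cos\theta\,d\theta.
\end{equation}
Here $d_\theta$ is the distance to that boundary point, given by
\begin{equation}\label{coslaw}
\sinh^2\frac{d_\theta}2=\sinh^2\frac{t-R}2+\sinh t\,\sinh R\,\sin^2\frac\theta2.
\end{equation}
Pairing $\theta$ with $\pi-\theta$ shows that \eqref{deriv} is non-negative when $\varphi$ is non-increasing. For $\varphi=\one_{[0,t_0)}$ it equals $(2\pi)^{-1}\sinh R\,\sin\theta_0$, where $[0,\theta_0)$ is the set on which $d_\theta<t_0$.

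We take
\[
\beta=M\one_{[0,t_0)},\qquad\psi=\varepsilon J^{L_*},
\]
and choose $M$, then $\varepsilon$, and then $a_*$ and $L_*\in(1/2,3/5]$.

\emph{Choice of $M$.} If $R=t_0$ and $0<t\le t_0$, then $\cos\theta_0=\tanh(t/2)\coth t_0$, which is positive and bounded away from $1$. So for a suitable absolute $M$ we have $(\beta*\beta)'\le-C_1-1$ on $(0,t_0]$. Moreover $\beta*\beta$ is Lipschitz and non-increasing.

\emph{Choice of $\varepsilon$.} By \eqref{Jfacts}, $|(\beta*\psi)'|\le\beta*\psi\le C\varepsilon J^{L_*}$ with $C$ absolute. Fix $\varepsilon$ so that $C\varepsilon<\min(1,c_1)$. By Lemma~\ref{slope}, for every $L\le L_*$ the kernel
\[
\chi=q_L+\beta*\beta-\beta*\psi
\]
is then strictly decreasing. It tends to $0$ at infinity, so it is positive.

\emph{Choice of $a_*$ and $L_*$.} Let $B=B_R$ with $R\ge2t_0$. We check the hypothesis of Lemma~\ref{absorb}. For $|t-R|>t_0$ we have $(\beta*\one_B)'(t)=0$, so $H'(t)\le0$.

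For $|t-R|\le t_0$ we have $\sinh t\sinh R\simeq e^{2R}$. Then \eqref{coslaw} gives $\theta_0\lesssim e^{-R}$ and $J(d_\theta)\simeq(1+e^R\theta)^{-2}$. The first estimate shows that $|(\beta*\one_B)'(t)|\lesssim1$. We insert the second in \eqref{deriv}, keeping only $0\le\theta\le1$ from the positive part. This yields
\[
-(J^{L_*}*\one_B)'(t)\ge c\int_0^{e^R}\frac{dx}{(1+x)^{2L_*}}-Ce^{(1-2L_*)R}.
\]
Altogether there are absolute constants $c',C'>0$ such that
\[
-H'(t)\ge c'\int_0^{e^R}\frac{dx}{(1+x)^{2L_*}}-C'.
\]
The integral $\int_0^\infty dx/(1+x)$ diverges. So we may choose $R_*\ge2t_0$, and then $L_*>1/2$, such that the right-hand side is positive for all $R\ge R_*$. Put $a_*=|B_{R_*}|$.

Now let $|A|\ge a_*$ and $L\le L_*$. By \eqref{varform},
\[
V_L(A)=L|A|+LQ_\chi(A)+LQ_{\beta*\psi-\beta*\beta}(A).
\]
The last term is maximised by $B$, by Lemma~\ref{absorb}. The middle term is maximised by discs and only by discs, by \eqref{riesz} and its equality case.
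\end{proof}

\begin{rems}
1. Divide an area $a$ among $p$ congruent discs, move them far apart, and let $p\to\infty$. By \eqref{varform} the variance can be made arbitrarily close to $La$. Hence a disc with $V_L(B)<L|B|$ is not a maximiser. This applies to small discs, since $q_L(0)=-L$.

It also applies to large discs when $L\ge2/3$. By \eqref{buckley}, the limit of $V_L(B)/(L|B|)$ is a decreasing function of $L>1/2$. Writing $y=(1+x^2)^{1/3}$, its value at $L=2/3$ is
\[
\frac2{3\pi}\int_0^\infty\Big(\frac1{y^2}+\frac1{y^3(y+1)}\Big)\,dx\le\frac{\Gamma(1/6)}{3\sqrt\pi\,\Gamma(2/3)}+\frac16<0.95.
\]

2. Adding a distant scattered set of this kind to a disc $B'$ with $|B'|\le a$, we obtain sets of area $a$ whose variance is arbitrarily close to $V_L(B')+L(a-|B'|)$. As $|B'|$ varies, this quantity takes every value between $La$ and the variance of the disc of area $a$.

3. Since $q_1=-J^2$, inequality \eqref{riesz} shows that at $L=1$ discs of every area \emph{minimise} the variance.
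\end{rems}

\section{Proof of Theorem \ref{limits}}\label{sec:limits}
We write $V=V_L(A)$. By Theorem~\ref{order}(a), $|A|+\En_L(A)\lesssim V$. We first compute all the cumulants $\kappa_k$ of the count.

\begin{prop}\label{cumulants}
For each $L>0$ and $k\ge3$, uniformly over Borel sets as $|A|\to\infty$,
\[
\kappa_k(n_L(A))=(k-1)!\,\big(L(L-1)\big)^k\sum_j\lambda_j(A)^k+o(V^{k/2}).
\]
\end{prop}

\begin{proof}
The correlation functions are bounded by Lemma~\ref{key}, so $n_L(A)$ has moments of all orders. With $S(k,p)$ the Stirling numbers of the second kind,
\[
\kappa_k(n_L(A))=\sum_{p=1}^kS(k,p)\int_{A^p}\rho_p^T\,d\nu^p.
\]
The operator with kernel $J^{L/2}$ on $L^2(A,\nu)$ has Hilbert--Schmidt norm $\En_L(A)^{1/2}$. Bounding $W$ by a sum over cycles, and estimating the trace of the $p$th power of this operator, we get
\begin{equation}\label{intW}
\int_{A^p}W\,d\nu^p\le(p-1)!\,\En_L(A)^{p/2}\lesssim V^{p/2}\qquad(p\ge2).
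\end{equation}
The term $p=1$ is $L|A|$, so the terms with $p<k$ contribute $O(V^{(k-1)/2})$. For $p=k$, the main term in \eqref{keyasym} integrates to $(k-1)!\,(L(L-1))^k\tr T_A^k$. It remains to show that $\int_{A^k}\eta^\alpha W\,d\nu^k=o(V^{k/2})$.

Fix $0<\tau<1$. By \eqref{intW}, the region $\eta\le\tau$ contributes $O(\tau^\alpha V^{k/2})$. On the rest we may assume, by symmetry, that $\eta(z_k;z_j,z_l)>\tau$ for some given $j,l<k$. By \eqref{Jfacts},
\[
d(z_k,z_j)+d(z_k,z_l)\le d(z_j,z_l)+\log(16/\tau^2).
\]
Hyperbolic triangles are uniformly thin, so $z_k$ lies within a distance depending only on $\tau$ of the geodesic segment $[z_j,z_l]$. Thus, given $z'=(z_1,\dots,z_{k-1})$, the point $z_k$ is confined to a set of area $O_\tau(1+d(z_j,z_l))$.

By (W2) we have $W(z)\lesssim W(z')$ and $d(z_j,z_l)\lesssim1+\log(1/W(z'))$. The region $\eta>\tau$ therefore contributes at most a constant depending on $\tau$ times
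\[
\int_{A^{k-1}}W\Big(1+\log\frac1W\Big)\,d\nu^{k-1}\lesssim V^{(k-1)/2}\log|A|+1.
\]
Here we split the integral at $W=|A|^{-k}$ and used \eqref{intW}. Since $V\gtrsim|A|$, this is $o(V^{k/2})$. Finally let $\tau\to0$.
\end{proof}

We next compare the top eigenvalue with the potential.

\begin{prop}\label{top}
Let $U=\sup_zU_A(z)$. For every $L>0$,
\[
U\le\lambda_1(A)\lesssim\big(U\,\En_L(A)\big)^{1/3}.
\]
If $L\ge1/2$ then $U=o(\sqrt V)$, uniformly as $|A|\to\infty$.
\end{prop}

\begin{proof}
Put $\hat f(z)=f_L(z)/\sqrt{K_L(z,z)}$, fix $z\in\D$, and let $h$ be the restriction of $\wK(\cdot,z)$ to $A$. Then $\|h\|_2^2=U_A(z)$, and by the Cauchy--Schwarz inequality
\[
\langle T_Ah,h\rangle=\E\Big|\int_A\hat f\,\overline h\,d\nu\Big|^2\ge\Big|\E\Big[\overline{\hat f(z)}\int_A\hat f\,\overline h\,d\nu\Big]\Big|^2=U_A(z)^2.
\]
Hence $\lambda_1(A)\ge U$.

For the upper bound we use the half-plane model \eqref{halfplane}. Given three points, write $r_{ij}=|z_i-\overline{z_j}|$, suppose that $r_{12}\le\min(r_{13},r_{23})$, and let $w=z_1+ir_{12}$. Then $\im w\ge r_{12}$. Moreover $r_{13}\le r_{12}+r_{23}$, so
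\[
|z_3-\overline w|\le r_{13}+r_{12}\le\min(2r_{13},3r_{23}).
\]
It follows that
\[
\big(J(z_1,z_2)J(z_2,z_3)J(z_3,z_1)\big)^{1/2}=\frac{8\im z_1\im z_2\im z_3}{r_{12}r_{23}r_{13}}\le3J(z_1,z_2)J(w,z_3).
\]
The point $w$ depends only on $z_1$ and $z_2$. Integrating first in $z_3$, and allowing for the three choices of the smallest $r_{ij}$, we obtain
\[
\lambda_1(A)^3\le\tr T_A^3\le3^{1+L}\,U\,\En_L(A).
\]

For the last assertion we return to the disc. By invariance it suffices to bound $U_A(0)$. Let $e_n(z)=\sqrt{b_n}\,z^n(1-|z|^2)^{L/2}$, viewed in $L^2(A,\nu)$. Then $\wK(z,w)=\sum_ne_n(z)\overline{e_n(w)}$, so
\[
\En_L(A)=\sum_{m,n}|\langle e_m,e_n\rangle|^2\ge\sum_n\|e_n\|_2^4.
\]
Fix $N\ge1$ and let $C_N=|\{z:|z|^{2N}<1/2\}|$. For $n\le N$ we have $\|e_n\|_2^2\ge\frac12b_n(U_A(0)-C_N)$. Therefore
\[
U_A(0)\le C_N+2\Big(\sum_{n\le N}b_n^2\Big)^{-1/2}\En_L(A)^{1/2}.
\]
Since $b_n\simeq n^{L-1}$, the series $\sum b_n^2$ diverges when $L\ge1/2$. Divide by $\sqrt V$, let $|A|\to\infty$, and then let $N\to\infty$.
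\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
If $L\ge1/2$, then Proposition~\ref{top} gives $\lambda_1(A_m)=o(\sqrt{V_L(A_m)})$. Since $\sum_j\lambda_j^k\le\lambda_1^{k-2}\En_L$, Proposition~\ref{cumulants} shows that every cumulant of $\xi_m$ of order at least $3$ tends to $0$. This proves (a).

Let $L<1/2$ and suppose that the limits $\mu_j$ exist. From $\sum_j\lambda_j^2\lesssim V$ we get $\sum_j\mu_j^2<\infty$ and $\lambda_j/\sqrt V\lesssim j^{-1/2}$. By dominated convergence and Proposition~\ref{cumulants},
\begin{equation}\label{limcum}
\kappa_k(\xi_m)\to(-1)^k(k-1)!\sum_j\mu_j^k\qquad(k\ge3).
\end{equation}
These limits are bounded by $C^kk!$. By the method of moments, $\xi_m$ converges to a law with these cumulants, with mean $0$ and variance $1$, and its characteristic function is analytic in a strip about the real axis. Summing the cumulant series near $t=0$ and continuing analytically, we find that this characteristic function is
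\[
\exp\Big(-\frac{t^2}2\Big(1-\sum_j\mu_j^2\Big)\Big)\prod_j\frac{e^{it\mu_j}}{1+it\mu_j},\qquad t\in\mathbb R.
\]
The product has modulus $e^{-o(t^2)}$ as $t\to\infty$. A characteristic function is bounded, so $\sum_j\mu_j^2\le1$, and the law is the one stated.

Conversely, suppose that $\xi_m$ converges in law. Every subsequence has a further subsequence along which all the limits $\mu_j$ exist. By \eqref{limcum}, the limit law determines $\sum_j\mu_j^k$ for all $k\ge3$, and these sums determine the non-increasing sequence $(\mu_j)$. So the limits exist along the whole sequence, which proves (b).

By (b) and \eqref{limcum}, $\xi_m$ is asymptotically normal exactly when $\lambda_1(A_m)=o(\sqrt{V_L(A_m)})$. Proposition~\ref{top} and the bound $\En_L\lesssim V$ show that this is equivalent to the condition in (c).
\end{proof}

\begin{thebibliography}{HKPV}

\bibitem[AGLS]{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, arXiv:2501.10226.

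\bibitem[Bae]{Bae} A. Baernstein II, \emph{Symmetrization in analysis}, Cambridge University Press, 2019.

\bibitem[Be]{Be} F. A. Berezin, \emph{Quantization in complex symmetric spaces}, Math. USSR Izv. \textbf{9} (1975), 341--379.

\bibitem[BB]{BB} M. Bj\"orklund and M. Byl\'ehn, \emph{Hyperuniformity and hyperfluctuations of random measures in commutative spaces}, arXiv:2503.01567.

\bibitem[Bu]{Bu} J. Buckley, \emph{Fluctuations in the zero set of the hyperbolic Gaussian analytic function}, Int. Math. Res. Not. (2015), 1666--1687; arXiv:1307.6674.

\bibitem[BN]{BN} J. Buckley and A. Nishry, \emph{Gaussian complex zeroes are not always normal: limit theorems on the disc}, Probab. Math. Phys. \textbf{3} (2022), 675--706; arXiv:2104.12598.

\bibitem[BS]{BS} A. Burchard and M. Schmuckenschl\"ager, \emph{Comparison theorems for exit times}, Geom. Funct. Anal. \textbf{11} (2001), 651--692.

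\bibitem[FL]{FL} R. L. Frank and E. H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, arXiv:1909.04595.

\bibitem[Ga]{Ga} L. Gass, \emph{Cumulants asymptotics for the zeros counting measure of real Gaussian processes}, arXiv:2112.08247.

\bibitem[HKPV]{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series 51, American Mathematical Society, 2009.

\bibitem[MP]{MP} X. Massaneda and B. Pridhnani, \emph{Volume fluctuations of random analytic varieties in the unit ball}, Indiana Univ. Math. J. \textbf{64} (2015).

\bibitem[NS1]{NS1} F. Nazarov and M. Sodin, \emph{Fluctuations in random complex zeroes: asymptotic normality revisited}, Int. Math. Res. Not. (2011), 5720--5759.

\bibitem[NS2]{NS2} F. Nazarov and M. Sodin, \emph{Correlation functions for random complex zeroes: strong clustering and local universality}, Comm. Math. Phys. \textbf{310} (2012), 75--98.

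\bibitem[PV]{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. \textbf{18} (2008), 1422--1475.

\end{thebibliography}
\end{document}
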